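\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\e}{\varepsilon}

\title{Kolmogorov widths under holomorphic mappings:\\ a proof in one complex variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ be a bounded holomorphic mapping between Banach spaces, defined near a compact set $K$ whose Kolmogorov $n$-widths are $O(n^{-s})$. Cohen and DeVore proved that the widths of $u(K)$ are $O(n^{-t})$ for $s>1$ and $t<s-1$, and Li and Zhang recently extended this to all $0<t<s$. We give a short proof of the stronger statement. We pass a holomorphic curve through each point of $K$ and truncate the ordinary Taylor series of $u$ along that curve. Cauchy's inequality bounds the error, and the chain rule bounds the dimension.
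\end{abstract}

\section{Introduction}

All Banach spaces in this paper are complex. The Kolmogorov $n$-width of a compact subset $K$ of a Banach space $X$ is
\begin{equation}
d_n(K)_X:=\inf_{\dim W\le n}\ \sup_{x\in K}\ \dist(x,W)_X,
\end{equation}
where $W$ runs over linear subspaces of $X$. A bounded linear map into another Banach space $Y$ increases widths by at most a constant factor, because it sends subspaces to subspaces. We are concerned with what remains of this property for nonlinear maps.

A map $u$ from an open set $O\subset X$ into $Y$ is called holomorphic if it has a complex Fr\'echet derivative $Du(x)\in\mathcal L(X,Y)$ at every $x\in O$. We prove the following.

\begin{theorem}\label{T1}
Let $O\subset X$ be open, let $K\subset O$ be compact, and let $u:O\to Y$ be holomorphic with $\|u(x)\|_Y\le B$ for all $x\in O$. Then, for every $s>0$ and every $t<s$,
\begin{equation}
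\sup_{n\ge1}n^sd_n(K)_X<\infty\quad\Longrightarrow\quad\sup_{n\ge1}n^td_n(u(K))_Y<\infty .
\end{equation}
\end{theorem}

The proof occupies \S\ref{S2} and \S\ref{S3}. The statement itself is known. The case $s>1$, $t<s-1$ is the main theorem of Cohen and DeVore \cite{CD}, see also \cite[\S4.3]{CD1}. The full range is due to Li and Zhang \cite{LZ}, who also showed that the conclusion can fail for $t=s$.

Both earlier proofs expand $u$ in an infinite family of terms and then select the important ones by an $\ell_p$ summability argument. In \cite{CD}, the terms are monomials in infinitely many variables, obtained from Auerbach bases, and their summability comes from a theorem on multinomial sequences. In \cite{LZ}, the Taylor polynomials of $u$ are written as multilinear forms, whose norms are bounded by the polarization inequality. A dyadic decomposition of $x$ is substituted in each argument, and a thresholding lemma selects among the resulting blocks, which are indexed by all finite sequences of dyadic levels.

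The proof given here needs no multivariate expansion, polarization, summability lemma or selection of terms. If $a_k$ approximates $x\in K$ from a space of dimension $2^k$, then for large $J$ the curve
\begin{equation}\label{idea}
\gamma_x(z)=a_J+\sum_{k>J}z^k(a_k-a_{k-1})
\end{equation}
passes through $x$ at $z=1$ and stays in $O$ on a disc of radius almost $2^s$. The Taylor series of $u(\gamma_x(z))$ at $z=1$ therefore converges to $u(x)$ almost like $2^{-sm}$. An induction based on the chain rule shows that, as $x$ varies, its first $m$ coefficients remain in one space of dimension not much larger than $2^m$.

The dyadic telescoping and the localization by a finite cover come from \cite{CD}. Keeping each dyadic block whole, multiplying dimensions, and starting at a level $J$ that makes two geometric tails small are features of \cite{LZ}. Inserting powers of $z$ in a dyadic decomposition is a familiar device in interpolation theory, and \eqref{chain} below is the usual recursion for the Taylor coefficients of a composition. Our contribution is to use the curves \eqref{idea} and this recursion in place of the expansions described above.

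Interest in Theorem \ref{T1} comes from parametric PDEs, where $u$ sends a coefficient of the equation to the solution. The widths of $u(K)$ then limit the accuracy of linear reduced models, and in Hilbert spaces their algebraic rate is attained by greedy reduced basis algorithms \cite{BCDDPW}. We recall an example in \S\ref{S4}.

\section{The proof of Theorem \ref{T1}}\label{S2}

We derive Theorem \ref{T1} from a statement about sets that are covered by holomorphic curves.

\begin{theorem}\label{T2}
Let $K,O,u,B$ be as in Theorem \ref{T1}, and let $\lambda\ge2$ and $R>1$. Let $A\subset X$ be a set of $M<\infty$ points, and let $E_1,E_2,\dots$ be subspaces of $X$ with
\begin{equation}\label{dims}
\sum_{k\ge1}\lambda^{-k}\dim E_k\le1 .
\end{equation}
Suppose that for each $x\in K$ there is a power series
\begin{equation}
\gamma_x(z)=b(x)+\sum_{k\ge1}z^kg_k(x),\qquad b(x)\in A,\quad g_k(x)\in E_k,
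\end{equation}
which converges to a point of $O$ for every $|z|<R$ and satisfies $\gamma_x(1)=x$. Then, for all integers $m\ge0$ and $n\ge M\lambda^m$,
\begin{equation}\label{bound}
d_n(u(K))_Y\le\frac{BR}{R-1}\,R^{-m}.
\end{equation}
\end{theorem}

The proof of Theorem \ref{T2} is in \S\ref{S3}. We first construct the curves.

\medskip
\noindent{\bf Proof of Theorem \ref{T1} from Theorem \ref{T2}:}
Since $d_n(u(K))_Y\le B$ for all $n$, we may assume $0<t<s$. Fix $\lambda>2$ such that $R:=\lambda^t<2^s$. Fix also $\e>0$ such that $O$ contains every point at distance less than $\e$ from $K$.

Let $C>\sup_{n\ge1}n^sd_n(K)_X$. For each $k\ge0$ there is a subspace $V_k$ with $\dim V_k\le2^k$ such that the open balls of radius $C2^{-sk}$ centered in $V_k$ cover $K$. By compactness, a finite set $A_k\subset V_k$ of centers suffices. For $x\in K$, pick $a_k(x)\in A_k$ with $\|x-a_k(x)\|_X<C2^{-sk}$. Then
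\begin{equation}
\|a_k(x)-a_{k-1}(x)\|_X\le C_12^{-sk},\qquad k\ge1,\quad C_1:=(1+2^s)C.
\end{equation}
Because $\lambda>2$ and $R<2^s$, we can choose $J\ge0$ so large that
\begin{equation}\label{J}
\sum_{k>J}2^{k+1}\lambda^{-k}\le1\qquad\text{and}\qquad 2C_1\sum_{k>J}R^k2^{-sk}<\e .
\end{equation}
Define
\begin{equation}
\gamma_x(z):=a_J(x)+\sum_{k>J}z^k\big(a_k(x)-a_{k-1}(x)\big).
\end{equation}
This series converges absolutely for $|z|<R$ and telescopes to $x$ at $z=1$. Its values lie in $O$, since
\begin{equation}
\|\gamma_x(z)-x\|_X\le C_1\sum_{k>J}|z^k-1|\,2^{-sk}<\e,\qquad |z|<R.
\end{equation}
Thus Theorem \ref{T2} applies with $A:=A_J$, with $E_k:=V_k+V_{k-1}$ for $k>J$, and with $E_k:=\{0\}$ for $k\le J$. Indeed, \eqref{dims} follows from the first inequality in \eqref{J}.

Given $n\ge M=\#A_J$, take $m\ge0$ with $M\lambda^m\le n<M\lambda^{m+1}$. Then $R^{-m}=\lambda^{-tm}\le(M\lambda)^tn^{-t}$, so \eqref{bound} shows that $n^td_n(u(K))_Y$ is bounded.\hfill$\Box$

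\begin{remark}
The condition $t<s$ is exactly what leaves room for a number $\lambda$ with $2<\lambda<2^{s/t}$. The loss of one power in \cite{CD} arises because the increment $a_k-a_{k-1}$ is split into about $2^k$ coordinates, each bounded separately. Here, as in \cite{LZ}, its norm is counted only once.
\end{remark}

\section{Proof of Theorem \ref{T2}}\label{S3}

Besides the chain rule, we use two textbook facts about holomorphic maps with values in a Banach space $Z$, see \cite[Chapter II and \S\S13--14]{M}.
\begin{itemize}
\item[(i)] A holomorphic map $F$ from the disc $\{|z|<R\}$ into $Z$ is the sum of its absolutely convergent Taylor series $\sum_{j\ge0}c_jz^j$, and $\|c_j\|_Z\le R^{-j}\sup_{|z|<R}\|F(z)\|_Z$.
\item[(ii)] If $v:O\to Z$ is holomorphic, then so is $Dv:O\to\mathcal L(X,Z)$.
\end{itemize}

\noindent{\bf Step 1: dimension}

\noindent
For any Banach space $Z$ and any holomorphic map $v:O\to Z$, bounded or not, write
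\begin{equation}
v(\gamma_x(z))=\sum_{m\ge0}c_m(v,x)z^m,\qquad W_m(v):=\Span\{c_m(v,x):x\in K\}\subset Z.
\end{equation}
We prove by induction on $m$, for all $Z$ and $v$ at once, that
\begin{equation}\label{claim}
\dim W_m(v)\le M\lambda^m .
\end{equation}
For $m=0$ this holds because $c_0(v,x)=v(b(x))$ takes at most $M$ values. For $m\ge1$, compare the coefficients of $z^{m-1}$ in the chain rule $(v\circ\gamma_x)'(z)=Dv(\gamma_x(z))\,\gamma_x'(z)$. This gives
\begin{equation}\label{chain}
m\,c_m(v,x)=\sum_{k=1}^mk\,c_{m-k}(Dv,x)\,g_k(x).
\end{equation}
In the $k$-th term, an operator from $W_{m-k}(Dv)$ acts on a vector from $E_k$. So this term lies in the span of the vectors $Te$, where $T$ runs over a basis of $W_{m-k}(Dv)$ and $e$ over a basis of $E_k$. That span does not depend on $x$. The induction hypothesis applied to $Dv$, together with \eqref{dims}, now yields
\begin{equation}
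\dim W_m(v)\le\sum_{k=1}^m\dim W_{m-k}(Dv)\,\dim E_k\le M\lambda^m\sum_{k=1}^m\lambda^{-k}\dim E_k\le M\lambda^m,
\end{equation}
which is \eqref{claim}.

\medskip
\noindent{\bf Step 2: error}

\noindent
Let $W:=\sum_{j<m}W_j(u)\subset Y$. By \eqref{claim} and $\lambda\ge2$, we have $\dim W\le M\sum_{j<m}\lambda^j\le M\lambda^m\le n$. For each $x\in K$, fact (i) gives $u(x)=u(\gamma_x(1))=\sum_{j\ge0}c_j(u,x)$ with $\|c_j(u,x)\|_Y\le BR^{-j}$. The terms with $j<m$ belong to $W$, and therefore
\begin{equation}
\dist(u(x),W)_Y\le\sum_{j\ge m}BR^{-j}=\frac{BR}{R-1}\,R^{-m}.
\end{equation}
This proves \eqref{bound}.\hfill$\Box$

\section{Application to parametrized PDEs}\label{S4}

We illustrate Theorem \ref{T1} with the diffusion problem considered in \cite{CD},
\begin{equation}
-\operatorname{div}(a\nabla u)=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
where $\Omega\subset\mathbb R^N$ is a bounded Lipschitz domain and $f\in H^{-1}(\Omega)$. Let $X=L^\infty(\Omega)$, let $Y=H^1_0(\Omega)$ with the norm $\|\nabla\cdot\|_{L^2}$, and let $O=\{a\in X:\operatorname{ess\,inf}\Re a>r\}$ for some $r>0$. The operator $L(a):=-\operatorname{div}(a\nabla\,\cdot)$ from $Y$ to $H^{-1}(\Omega)$ depends linearly and continuously on $a$. For $a\in O$, the Lax--Milgram lemma shows that it has an inverse of norm at most $1/r$. Since operator inversion is holomorphic, the solution map $u(a)=L(a)^{-1}f$ is holomorphic and bounded on $O$.

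For $0<\alpha\le1$ and $H>2r$, consider the compact set
\begin{equation}
K:=\{a\in X:\ \Re a\ge2r,\ \|a\|_{C^{0,\alpha}(\overline\Omega)}\le H\}\subset O.
\end{equation}
Approximation by piecewise constants on uniform grids gives $d_n(K)_X=O(n^{-\alpha/N})$. Hence
\begin{equation}
\sup_{n\ge1}n^td_n(u(K))_Y<\infty,\qquad t<\frac{\alpha}{N}.
\end{equation}
This bound is also a consequence of \cite{LZ}. It lies outside the range of \cite{CD}, because $\alpha/N\le1$.

\begin{thebibliography}{9}

\bibitem{BCDDPW}
P. Binev, A. Cohen, W. Dahmen, R. DeVore, G. Petrova, and P. Wojtaszczyk,
{\it Convergence rates for greedy algorithms in reduced basis methods},
SIAM J. Math. Anal. 43, 1457--1472, 2011.

\bibitem{CD}
A. Cohen and R. DeVore,
{\it Kolmogorov widths under holomorphic mappings},
IMA J. Numer. Anal. 36, 1--12, 2016; arXiv:1502.06795.

\bibitem{CD1}
A. Cohen and R. DeVore,
{\it Approximation of high-dimensional parametric PDEs},
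Acta Numerica 24, 1--159, 2015; arXiv:1502.06797.

\bibitem{LZ}
Y. Li and G. Zhang,
{\it Nearly optimal Kolmogorov widths under holomorphic mappings},
arXiv:2608.05581, 2026.

\bibitem{M}
J. Mujica,
{\it Complex analysis in Banach spaces},
North-Holland Mathematics Studies 120, North-Holland, Amsterdam, 1986.

\end{thebibliography}
\end{document}
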